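\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\chif}{\chi_f}
\numberwithin{equation}{section}
\title[Induced bipartite subgraphs and fractional coloring]{Dense induced bipartite subgraphs and fractional coloring: odd cycles and the triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kuang, Lin, and Wang proved that $d$-degenerate graphs excluding a fixed bipartite graph have fractional chromatic number at most $(1+o(1))d/\log d$. We ask which other forbidden subgraphs force this bound.
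\begin{itemize}
\item[(i)] We prove it for $F$-free graphs whenever $F$ is triangle-free and can be made bipartite by deleting at most one edge. This covers all bipartite graphs and all cycles other than the triangle. Consequently, $F$-free graphs of minimum degree at least $d$ have induced bipartite subgraphs of average degree at least $(1-o(1))\log d$.
\item[(ii)] The triangle is a true exception. For all large $d$ we construct a triangle-free $d$-degenerate graph with fractional chromatic number greater than $1.04\,d/\log d$. This disproves a conjecture of Martinsson and Steiner.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}

A graph of large minimum degree always has a dense bipartite subgraph, but cliques show that it need not have a dense induced one. Erd\H{o}s, Faudree, Pach, and Spencer~\cite{EFPS} looked for such subgraphs in triangle-free graphs. Much later, Kwan, Letzter, Sudakov, and Tran~\cite{KLST} showed that excluding any fixed subgraph guarantees an induced bipartite subgraph of minimum degree $\Omega(\log d/\log\log d)$, where $d$ is the minimum degree of the host graph.

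Sharper results have come from fractional coloring. The \emph{fractional chromatic number} $\chif(G)$ is the least $k$ such that some random independent set of $G$ contains each vertex with probability at least $1/k$. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. By an argument of Esperet, Kang, and Thomass\'e~\cite{EKT}, a bound $\chif\le Cd/\log d$ for the $d$-degenerate graphs in a hereditary class turns minimum degree $d$ into an induced bipartite subgraph of average degree $C^{-1}\log d$. Allen, Dhawan, and Noel~\cite[Theorem~1.4]{ADN} showed that $C$ cannot be less than $1$, even at large girth. This paper concerns the forbidden subgraphs for which $C=1+o(1)$.

\subsection{Graphs with a forbidden subgraph}

Our result on induced bipartite subgraphs is the following.

\begin{theorem}\label{thm:bip}
Let $F$ be a triangle-free graph that can be made bipartite by deleting at most one edge. Every $F$-free graph of minimum degree at least $d$ has an induced bipartite subgraph of average degree at least $(1-o(1))\log d$.
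\end{theorem}

The bound $\chif(G)\le(1+o(1))d/\log d$ was first proved for $C_4$-free $d$-degenerate graphs~\cite{ADN}. Kuang, Lin, and Wang~\cite[Theorem~1.3]{KLW} extended it to every bipartite forbidden subgraph.

\begin{theorem}[Kuang--Lin--Wang]\label{thm:KLW}
For fixed $t\ge2$ and large $d$, all $K_{t,t}$-free $d$-degenerate graphs satisfy $\chif(G)\le d/(\log d-16t\log\log d)$.
\end{theorem}

For the non-bipartite graphs $F$ in Theorem~\ref{thm:bip}, the order of magnitude $d/\log d$ follows from work of Dhawan, Nguyen, and Rathi~\cite{DNR}. To our knowledge, the constant $1$ was not known for any non-bipartite $F$.

Let $F_{s,t}$ be the following graph. Take disjoint sets $D,B_1,B_2$ of sizes $s,t,t$, and join $D$ completely to $B_1\cup B_2$. Then add two adjacent vertices $a_1,a_2$, and join $a_i$ to all of $B_i$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are $\kappa>0$ and $d_0$ with the following property. If $d\ge d_0$, $1\le s\le d^{\kappa}$, and $1\le t\le\kappa\log d/\log\log d$, then every $F_{s,t}$-free $d$-degenerate graph $G$ satisfies
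\[
\chif(G)\le(1+\eps)\frac d{\log d}.
\]
\end{theorem}

Every graph $F$ as in Theorem~\ref{thm:bip} lies in $F_{t,t}$ with $t=|V(F)|$. This is clear if $F$ is bipartite. Otherwise the ends of the deleted edge lie on one side of the resulting bipartition and have no common neighbor, so they can serve as $a_1$ and $a_2$. Since $K_{s,t}\subseteq F_{s,t}$, Theorem~\ref{thm:main} contains the asymptotic form of Theorem~\ref{thm:KLW} and of its unbalanced version~\cite[Theorem~7.2]{KLW}. Unlike those results, it allows $G$ to contain arbitrarily large complete bipartite graphs.

The proof builds on the weight process of Martinsson and Steiner~\cite{MS}, in the form developed in~\cite{Dhawan,ADN}. The analysis in~\cite{KLW} shows that the total weight of the earlier neighbors of a vertex is unlikely to grow much. Large complete bipartite subgraphs can make this false. We therefore change the process, multiplying certain sets of weights by heavy-tailed random factors. Random rescaling of weights goes back to Johansson~\cite{Joh}. The new point is that heavy tails make the fluctuations helpful to the other vertices. We handle a few exceptional steps with running maxima and a weighted K\H{o}v\'ari--S\'os--Tur\'an count, an idea taken from~\cite{KLW}.

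\subsection{Triangle-free graphs}

Confirming a conjecture of Harris~\cite{Harris}, Martinsson and Steiner~\cite{MS} proved that triangle-free $d$-degenerate graphs have $\chif(G)\le(4+o(1))d/\log d$. The constant was lowered to $2.85$ in~\cite[Theorem~1.7]{KLW}. The following prediction is the upper-bound half of~\cite[Conjecture~5.2]{MS}, and is posed again in~\cite[Section~7]{KLW}.

\begin{conjecture}[Martinsson--Steiner]
The bound $\chif(G)\le(1+o(1))d/\log d$ holds for all triangle-free $d$-degenerate graphs.
\end{conjecture}

We show that it is false.

\begin{theorem}\label{thm:counter}
For every sufficiently large $d$, there is a triangle-free $d$-degenerate graph $G$ with $\chif(G)>1.04\,d/\log d$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:counter} together settle the question for all bipartite graphs and all $3$-chromatic graphs with a color-critical edge.

\begin{corollary}\label{cor:dich}
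Suppose that $F$ can be made bipartite by deleting at most one edge. Then $\chif(G)\le(1+o(1))d/\log d$ holds for all $F$-free $d$-degenerate graphs if and only if $F$ is triangle-free. In particular, it holds for $F=C_k$ if and only if $k\ne3$.
\end{corollary}

Our construction combines a variant of the uniform attachment graphs of~\cite{ADN} with Zykov's device~\cite{Zykov} of attaching new vertices to independent sets. That device was applied to degenerate graphs in~\cite{BFSSZ}. We link each of many small sets $D$ to a distant part of the graph, so that any very efficient fractional coloring must make the two negatively correlated. Vertices joined to both are then too rarely available.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} collects the tools. The sampling procedure is defined in Section~\ref{sec:sampler} and analyzed in Section~\ref{sec:proof}, which proves Theorems~\ref{thm:main} and~\ref{thm:bip}. Section~\ref{sec:counter} proves Theorem~\ref{thm:counter} and can be read on its own. Open questions are in Section~\ref{sec:remarks}.

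\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and logarithms are natural. Forbidden subgraphs need not be induced. We write $x_+=\max\{x,0\}$, and $m(S)=\sum_{u\in S}m(u)$ for a weight function $m$. Given a degeneracy ordering, $N_L(v)$ and $N_R(v)$ denote the sets of earlier and later neighbors of $v$.

We quote one result, \cite[Theorem~3.1]{EKT}.

\begin{lemma}[Esperet--Kang--Thomass\'e]\label{lem:EKT}
A graph $H$ of average degree $\bar d$ has an induced bipartite subgraph of average degree at least $\bar d/\chif(H)$.
\end{lemma}

The next lemma is the double counting of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST}, carried out with two weight functions.

\begin{lemma}\label{lem:KST}
Let $m_1,m_2\colon V(G)\to[0,\delta/(4t)]$ each have total weight at most $R$, where $\delta>0$. Let $X$ be a nonempty vertex set with $m_i(N(x))\ge\delta$ for all $x\in X$ and $i=1,2$. Then there are disjoint $t$-sets $B_i\subseteq\operatorname{supp}m_i$ such that $B_1\cup B_2$ has at least $|X|(\delta/2R)^{2t}$ common neighbors in $X$.
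\end{lemma}

\begin{proof}
Give each tuple $(u_1,\dots,u_t,w_1,\dots,w_t)$ of distinct vertices the weight $\prod_j m_1(u_j)m_2(w_j)$. The total is at most $R^{2t}$. Any $2t$ vertices have $m_i$-weight at most $\delta/2$. Choosing entries one at a time therefore shows that, for each $x\in X$, the tuples inside $N(x)$ have total weight at least $(\delta/2)^{2t}$. Now average.
\end{proof}

\section{Independent set sampling}\label{sec:sampler}

Fix $0<\eps<1/10$. In this section and the next, all constants depend only on $\eps$, and $d$ is large in terms of $\eps$.

\subsection{Heavy-tailed multipliers}

For $\lambda\ge0$, put
\[
\psi(\lambda)=\bigl(1-e^{(\lambda-1)/\eps^2}\bigr)_+ .
\]
This function is nonincreasing, takes values in $[0,1]$, and satisfies $\psi(1-\eps)\ge1-\eps$. Choose $c,C>0$ such that $c\le-\psi'\le C$ and $|\psi''|\le C$ on $[0,1)$. For $0\le\lambda<1$ and $u\ge-\lambda$, let
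\[
J_\lambda(u)=\psi(\lambda+u)-\psi(\lambda)-u\psi'(\lambda).
\]
Then
\begin{equation}\label{eq:J}
J_\lambda(u)\ge-Cu^2,\qquad\text{and}\qquad J_\lambda(u)\ge cu-1\quad\text{if }u\ge0.
\end{equation}
The first bound is Taylor's theorem when $u\le1-\lambda$, and $J_\lambda$ is increasing beyond that point. The second holds because $0\le\psi\le1$.

For $0<\eta\le1/2$, a \emph{Pareto variable with parameter $\eta$} is a random variable $\xi$ with $\Pp(\xi>u)=u^{-1-\eta}$ for $u\ge1$. Its mean is $\mu=1+1/\eta$, and for $u\ge1$,
\begin{equation}\label{eq:pareto}
\E[\xi\1_{\{\xi>u\}}]=\mu u^{-\eta},\qquad \E[\xi^2\1_{\{\xi\le u\}}]\le3u^{1-\eta}.
\end{equation}
Although $\psi$ is concave on $[0,1]$, a compensated Pareto jump increases it on average.

\begin{lemma}\label{lem:tail}
There is $\eta_1\in(0,1/2]$ such that the following holds for every Pareto variable $\xi$ with parameter $\eta\le\eta_1$. If $0\le y\le\lambda<1$ and $0\le z\le1$, then
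\[
\E J_\lambda(\xi z-y)\ge2z^{1+\eta}-Cy^2.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:J} we may assume $z>0$. Put $A=2+2/c$. Again by~\eqref{eq:J}, $J_\lambda(u-y)$ is at least $cu/2$ for $u>A$, and at least $-C(u^2+y^2)$ for $0\le u\le A$. Applying~\eqref{eq:pareto} at $A/z$ gives
\[
\E J_\lambda(\xi z-y)\ge z^{1+\eta}A^{-\eta}\Bigl(\frac{c\mu}2-3CA\Bigr)-Cy^2.
\]
Choose $\eta_1$ so small that $c\mu/2\ge3CA+2A$ for all $\eta\le\eta_1$.
\end{proof}

Let $\xi_1$ be Pareto with parameter $\eta_1$ and mean $\mu_1$. Choose $\gamma\in(0,1)$, then $y_0\in(0,1)$, and then a Pareto variable $\xi_2$ with parameter $\eta_2\le\eta_1$ and mean $\mu_2$, so that
\begin{equation}\label{eq:const}
\begin{gathered}
\gamma\mu_1\le1,\qquad C\gamma\,\E[(1+\xi_1)\log(1+\xi_1)]\le c\eps/8,\\
Cy_0^{1-\eta_1}\le\gamma,\qquad cy_0\mu_2\ge4(C+3).
\end{gathered}
\end{equation}
The parameters that depend on $d$ are
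\[
\ell=(1-\eps)\log d,\quad \alpha=(1-\eps)^2\frac{\ell}{d},\quad h=\alpha e^{\ell},\quad K=\ell^{2/\eta_2},\quad \delta=K^{-3},\quad R=\ell^3 .
\]
Note that $h\le d^{-\eps}\log d$ and $K\ge\ell^4$, while $K$, $1/\delta$, and $R$ are polylogarithmic in $d$.

\subsection{The sampling procedure}

Let $G$ have a fixed $d$-degeneracy ordering. Each vertex $v$ carries three numbers:
\begin{itemize}
\item a weight $p(v)$, initially $\alpha$;
\item the largest value $m(v)$ that its weight has taken so far;
\item a counter $b(v)$, initially $0$.
\end{itemize}
We call $v$ \emph{active} if $p(v)>0$. Define
\[
\lambda(v)=\frac{b(v)+(1+\eps)\,p(N_L(v))}{\ell},\qquad
\Gamma(v)=\sum_{u\in N_L(v)}\Bigl(m(u)+p(u)\log\frac1{m(u)}\Bigr),
\]
and let the \emph{score} of $v$ be $\sigma(v)=\psi(\lambda(v))-\Gamma(v)/R$. The summand of $\Gamma$ comes from the pathwise proof of Doob's $L\log L$ inequality~\cite{ABPST}. Initially $\lambda(v)\le1-\eps$ and $\Gamma(v)=O(\ell^2)$, so $\sigma(v)\ge1-2\eps$.

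Start with $I=\varnothing$ and process the vertices in order. The step for a vertex $x$ does nothing if $x$ is inactive. Otherwise put $q=p(x)$ and proceed as follows.

\begin{enumerate}
\item Let $U$ be the set of active vertices in $N_R(x)$. For each active $v\ne x$, put
\[
y_v=\tfrac{1+\eps}{\ell}\,p(N_L(v)\cap U).
\]
Let $W$ be the set of active $v\notin U\cup\{x\}$ with $y_v\ge y_0$, and put
\[
z_v=\tfrac{1+\eps}{\ell}\,p(N_L(v)\cap W).
\]
\item Choose an outcome and multipliers $r_U,r_W$ from the table, using fresh copies of $\xi_1,\xi_2$. In the outcome \emph{select}, add $x$ to $I$.
\[
\begin{array}{l|c|c|c}
\text{outcome}&\text{probability}&r_U&r_W\\ \hline
\text{select}&q&0&1+\xi_2\\
\text{boost}&\gamma q&1+\xi_1&1\\
\text{idle}&\pi:=1-(1+\gamma)q&1+(1-\gamma\mu_1)q/\pi&1-\mu_2q/\pi
\end{array}
\]
\item Obtain $\tilde r_U,\tilde r_W$ from $r_U,r_W$ by replacing any value greater than $1+K$ with $0$. Multiply the weights in $U$ by $\tilde r_U$ and those in $W$ by $\tilde r_W$. Whenever a weight $p(v)$ is multiplied by $r>1$, add $\log r$ to $b(v)$. Update the maxima $m$, and set $p(x)=0$.
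\item Simultaneously set $p(v)=0$ for all $v$ with $\sigma(v)\le0$.
\end{enumerate}

We claim that at the start of every step, each active vertex has positive score, and hence
\begin{equation}\label{eq:inv}
\lambda(v)<1,\qquad m(N_L(v))\le\Gamma(v)<R,\qquad p(v)\le\alpha e^{b(v)}\le h.
\end{equation}
Indeed, if this holds before a step, then $q\le h=o(1)$, so the table is valid and the multipliers are nonnegative. All weights stay below $(1+K)h<1$. Part~(4) therefore lowers no score, and the claim persists.

Selecting $x$ makes all its later neighbors permanently inactive, so $I$ is independent. From the table,
\begin{equation}\label{eq:means}
\E r_U=\E r_W=1,\qquad \E[r_Ur_W]\le1,
\end{equation}
where the inequality holds because $r_W\le1$ whenever $r_U>0$. Thus each $p(v)$ is a nonnegative supermartingale. By~\eqref{eq:pareto} and the choice of $K$, both truncated multipliers satisfy
\begin{equation}\label{eq:trunc}
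1-O(q\ell^{-2})\le\E\tilde r\le1,\qquad \E\tilde r^2\le1+O(K^2q).
\end{equation}

\section{\texorpdfstring{$F_{s,t}$}{F(s,t)}-free graphs: Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Call a step \emph{exceptional for $v$} if either $v\in U$ and $y_v>\delta$, or $v\in W$ and $z_v>\delta$. This is determined at the start of the step. We show that $p(v)\sigma(v)$ does not decrease in expectation at the other steps, and that exceptional steps are few.

\subsection{The effect of one step}

\begin{lemma}\label{lem:step}
Condition on the state at the start of the step for $x$, and let $v\ne x$ be active. The expected change in $p(v)\sigma(v)$ during this step is nonnegative if the step is not exceptional for $v$. In all cases it is at least $-O(K^2h)\,p(v)$.
\end{lemma}

\begin{proof}
We may assume that $x$ is active. Part~(4) cannot decrease $p(v)\sigma(v)$, so it suffices to consider the values after part~(3). We mark these with a star. Write $\lambda,\Gamma,y,z$ for $\lambda(v),\Gamma(v),y_v,z_v$, and let $r=p^*(v)/p(v)$. The expected change divided by $p(v)$ is $\Delta_1-\Delta_2/R$, where
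\[
\Delta_1=\E[r\psi(\lambda^*)]-\psi(\lambda),\qquad \Delta_2=\E[r\Gamma^*]-\Gamma.
\]

We first bound $\Delta_2$. For each vertex $u$,
\[
m^*(u)+p^*(u)\log\frac1{m^*(u)}\le m(u)+p^*(u)\log\frac1{m(u)} .
\]
This is an equality unless $p^*(u)>m(u)$, in which case it is the inequality $1-1/w\le\log w$ for $w=p^*(u)/m(u)$. By~\eqref{eq:means}, $\E[rp^*(u)]\le p(u)$ unless $u$ and $v$ both lie in $U$ or both lie in $W$. In those cases~\eqref{eq:trunc} gives $\E[rp^*(u)]\le(1+O(K^2q))p(u)$. Since $\E r\le1$ and $0\le\log(1/m(u))\le2\ell$, we obtain
\begin{equation}\label{eq:D2}
\Delta_2/R\le O(K^2q/\ell)\,\bigl(y\1_{\{v\in U\}}+z\1_{\{v\in W\}}\bigr).
\end{equation}

To bound $\Delta_1$, we use $y+z\le\lambda<1$ and
\begin{equation}\label{eq:load}
\lambda^*-\lambda\le(r_U-1)y+(r_W-1)z+\frac{\log\max\{r,1\}}\ell-\frac{(1+\eps)q}\ell\1_{\{v\in U\}} .
\end{equation}
The last term accounts for the removal of the weight of $x$. By~\eqref{eq:trunc}, we also have
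\begin{equation}\label{eq:D1}
\Delta_1\ge\E\bigl[r(\psi(\lambda^*)-\psi(\lambda))\bigr]-O(q\ell^{-2}).
\end{equation}

\emph{Case 1: $v\notin U\cup W$.} Here $r=1$, $y<y_0$, and $\Delta_2\le0$. The right side of~\eqref{eq:load} is $Q=(r_U-1)y+(r_W-1)z$, which has mean zero. Hence $\Delta_1\ge\E J_\lambda(Q)$. Apply Lemma~\ref{lem:tail} to the outcomes select and boost, and~\eqref{eq:J} to the idle outcome. This gives
\[
\Delta_1\ge q\bigl(2z^{1+\eta_2}-Cy^2\bigr)+2\gamma q\,y^{1+\eta_1}-O\bigl(q^2(y^2+z^2)\bigr)\ge0,
\]
because $Cy^2\le\gamma y^{1+\eta_1}$ by~\eqref{eq:const}, and $q=o(1)$.

\emph{Case 2: $v\in U$ and $y\le\delta$.} Only outcomes with $r>0$ contribute to the expectation in~\eqref{eq:D1}, and they have $r_W\le1$. In the idle outcome,
\[
\lambda^*-\lambda\le\frac q\pi\Bigl(\delta+\frac1\ell\Bigr)-\frac{(1+\eps)q}{\ell}\le-\frac{\eps q}{2\ell}.
\]
As $\pi r\ge3/4$, this outcome contributes at least $3c\eps q/(8\ell)$. In the outcome boost with $\xi_1\le K$, we have $\lambda^*-\lambda\le K\delta+\log(1+\xi_1)/\ell$. By~\eqref{eq:const}, this outcome contributes at least $-c\eps q/(8\ell)-O(qK^{-2})$. Thus $\Delta_1\ge c\eps q/(8\ell)$, whereas~\eqref{eq:D2} gives $\Delta_2/R\le O(q/(K\ell))$.

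\emph{Case 3: $v\in W$ and $z\le\delta$.} In the outcome select with $\xi_2\le K$,
\[
\lambda^*-\lambda\le-y_0+K\delta+\frac{\log(1+K)}\ell\le-\frac{y_0}2.
\]
Since $\E[\xi_2\1_{\{\xi_2\le K\}}]\ge\mu_2/2$, this outcome contributes at least $cy_0\mu_2q/4\ge(C+3)q$ to~\eqref{eq:D1}. The outcome boost has $r=1$ and probability at most $q$, so it contributes at least $-q$. The idle outcome has $r\le1$ and $\lambda^*-\lambda\le q/\pi$, so it contributes at least $-Cq$. Thus $\Delta_1\ge q$, and again $\Delta_2/R\le O(q/(K\ell))$.

\emph{Case 4: the step is exceptional for $v$.} In the idle outcome, $\pi r\ge1-O(q)$ and $\lambda^*\le\lambda+O(q)$. The other outcomes contribute nonnegatively to $\E[r\psi(\lambda^*)]$. Hence $\Delta_1\ge-O(q)$. By~\eqref{eq:D2}, $\Delta_2/R\le O(K^2q)$, and the claim follows from $q\le h$.
\end{proof}

\subsection{Counting exceptional steps}

The forbidden subgraph enters only through the next lemma.

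\begin{lemma}\label{lem:count}
Suppose that $G$ is $F_{s,t}$-free and $t\le\log d$. In every run of the procedure, each vertex $v$ has at most $M:=2s(2R/\delta)^{2t+1}$ exceptional steps.
\end{lemma}

\begin{proof}
Write $U_x,W_x$ for the sets used in the step for $x$. We always have $m(u)\le(1+K)h\le\delta/(4t)$, as Lemma~\ref{lem:KST} requires. Also $(1+\eps)/\ell\le1$ and $y_0\ge\delta$.

First let $X$ be the set of $x$ whose step has $v\in U_x$ and $y_v>\delta$, and suppose that $X\ne\varnothing$. Let $m_1=m_2$ be the restriction of $m$ to $N_L(v)$ at the start of the last of these steps. Its total is less than $R$ by~\eqref{eq:inv}. It dominates all earlier weights on $N_L(v)$, so $m_1(N(x))\ge\delta$ for all $x\in X$. Take $B_1,B_2\subseteq N_L(v)$ from Lemma~\ref{lem:KST}. If $B_1\cup B_2$ had $s+1$ common neighbors in $X$, we could use one as $a_2$, the others as $D$, and $v$ as $a_1$, forming $F_{s,t}$. Hence $|X|\le s(2R/\delta)^{2t}$.

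Next let $X$ be the set of $x$ whose step has $v\in W_x$ and $z_v>\delta$. Again suppose that $X\ne\varnothing$, and define $m_1$ on $N_L(v)$ in the same way. Then $m_1(W_x)\ge\delta$ for every $x\in X$. By averaging, there is $v'\in N_L(v)$ such that
\[
X'=\{x\in X:v'\in W_x\}
\]
has size at least $\delta|X|/R$. Let $m_2$ be the restriction of $m$ to $N_L(v')$ at the start of the last step in $X'$. Its total is less than $R$, since $v'$ is active at that time.

For $x\in X'$, both $v$ and $v'$ lie in $W_x$. Hence $m_1(N(x))\ge\delta$ and $m_2(N(x))\ge\delta$, and neither $v$ nor $v'$ is equal or adjacent to $x$. Apply Lemma~\ref{lem:KST} to $X'$. It gives $B_1\subseteq N_L(v)$ and $B_2\subseteq N_L(v')$. These sets have a common neighbor in $X'$, so they avoid $v$ and $v'$. With $a_1=v$ and $a_2=v'$, any $s$ common neighbors in $X'$ would complete $F_{s,t}$. Therefore $|X|\le(R/\delta)\,s(2R/\delta)^{2t}$. Adding the two bounds finishes the proof.
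\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a vertex $v$. Let $P_j$ be its weight at the start of its $j$th exceptional step, with $P_j=0$ if there is no such step. Optional stopping gives $\E P_j\le\alpha$. Evaluate $p(v)$ and $\sigma(v)$ at the start of the step for $v$. Since $\sigma(v)\le1$, Lemmas~\ref{lem:step} and~\ref{lem:count} give
\[
\Pp(v\in I)=\E p(v)\ge\E[p(v)\sigma(v)]\ge(1-2\eps)\alpha-O(K^2hM)\,\alpha .
\]
Now $K^2hM\le s\,d^{-\eps}(\log d)^{C_1t}$ for a constant $C_1=C_1(\eps)$. With $\kappa=\eps/(2C_1+2)$, this is at most $d^{-\eps/2}$. Hence
\[
\Pp(v\in I)\ge(1-3\eps)\alpha\ge(1-6\eps)\frac{\log d}d.
\]
The theorem follows after rescaling $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
As in~\cite{ADN,KLW}, take a minimal induced subgraph $H$ of minimum degree at least $d$. Every proper nonempty induced subgraph of $H$ has a vertex of degree less than $d$, so $H$ is $d$-degenerate. It is also $F_{t,t}$-free for $t=|V(F)|$. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:EKT} to $H$.
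\end{proof}

\section{Triangle-free graphs: Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

The notation of Sections~\ref{sec:sampler} and~\ref{sec:proof} is no longer in force. Put $L=\log d$ and $c=25/26$, so that $1/c=1.04$.

We build a graph by repeatedly appending a vertex whose earlier neighbors form an independent set of size at most $d$. Starting from the empty graph, this always gives a triangle-free $d$-degenerate graph. We call the result of such operations an \emph{extension}. Independent sets restrict to independent sets, so the inequalities proved at one stage remain true in all later extensions.

All random variables below have finite range, and the graphs themselves are not random. A random vertex is \emph{diffuse} if each of its values has probability at most $d^{-6}$. A random tuple of vertices is \emph{admissible} if its entries are diffuse and any two entries are adjacent with probability at most $2d^{-5}$. We use two facts.
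\begin{itemize}
\item By $d$-degeneracy, two independent diffuse vertices are adjacent with probability at most $2d\cdot d^{-6}$. So a concatenation of independent admissible tuples is admissible.
\item An admissible tuple with at most $d$ entries spans an edge with probability at most $d^{-3}$.
\end{itemize}
For a random vertex $U$ and a fixed set $I$, define the \emph{density}
\[
\langle U\rangle_I=\frac dL\,\Pp(U\in I).
\]
Error terms in this section are uniform over all graphs, independent sets, and distributions involved.

\subsection{An attachment lemma}

\begin{lemma}\label{lem:attach}
Fix $\theta\in(0,1]$. Let $Z$ be a random variable that determines an admissible tuple $A$ of at most $(1-\theta)d$ vertices. There are an extension and a random new vertex $U$, coupled with $Z$ and diffuse conditionally on $Z$, with the following properties. Every old neighbor of a new vertex is a possible entry of $A$. Moreover, for every independent set $I$, writing $u=\langle U\rangle_I$:
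\begin{enumerate}
\item[(i)] if $g=g(Z)\le d$ and $\E[\1_{\{A\cap I=\varnothing\}}e^{g}]\le1$, then
\[
\frac d{L^2}\,\E[\1_{\{U\in I\}}g]\le u(1-\theta u)+O(L^{-2});
\]
\item[(ii)] if $\beta\ge0$ and $\Pp(A\cap I=\varnothing)\le d^{-\beta}$, then $\theta u\le(1-\beta)_++O(1/L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=\lceil\theta d\rceil$. Append $d^6$ isolated vertices, and let $V_1$ be uniform among them. For $j=1,\dots,d^4$, do the following.

Let $A_j$ consist of $A$ followed by $k$ copies of $V_j$, independent of each other and of $Z$. This is an admissible tuple with at most $d$ entries. For each possible value of $(Z,A_j)$, append $d^6$ vertices. Join them to the entries of $A_j$ if those entries span no edge, and to nothing otherwise. Given $(Z,A_j)$, let $U_j$ be uniform among the corresponding $d^6$ vertices. Let $V_{j+1}$ have the law of $U_j$ with probability $d^{-2}$, and the law of $V_j$ otherwise.

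Finally, let $U=U_J$ for an independent uniform index $J$. The assertions about diffuseness and old neighbors are immediate.

Fix $I$, and write $m_j=\Pp(U_j\in I)$ and $a_j=\Pp(V_j\in I)$. Let $\mathcal G_j$ be the event that $A_j$ spans no edge. On this event, $U_j\in I$ implies that $A_j$ misses $I$. So for $g$ as in~(i),
\[
\E[\1_{\{U_j\in I\}}\1_{\mathcal G_j}e^{g}]\le(1-a_j)^k\le e^{-ka_j}.
\]
Put $w=g-L+ka_j$. Use $w\le e^w$ on $\mathcal G_j$, and $w\le2d$ on its complement, which has probability at most $d^{-3}$. This yields
\begin{equation}\label{eq:layer}
\E[\1_{\{U_j\in I\}}g]\le m_j(L-ka_j)+O(1/d).
\end{equation}

Let a bar denote the average over $1\le j\le d^4$. We have $a_{j+1}-a_j=d^{-2}(m_j-a_j)$, and hence
\[
a_{j+1}^2-a_j^2\le2d^{-2}a_j(m_j-a_j)+d^{-4}.
\]
Summing these two relations over $j$ gives $|\bar m-\bar a|\le d^{-2}$ and $\overline{ma}\ge\overline{a^2}-d^{-2}$. Thus $\overline{ma}\ge\bar m^2-3d^{-2}$. Averaging~\eqref{eq:layer} now gives
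\[
\E[\1_{\{U\in I\}}g]\le\bar m(L-\theta d\bar m)+O(1/d).
\]
Since $\bar m=uL/d$, this is~(i).

For~(ii), take $g=L\min\{\beta,1\}$ in~(i). Then $u\,(\theta u-(1-\beta)_+)\le O(L^{-2})$, which implies the claim.
\end{proof}

In particular, if $A$ consists of $\lfloor(1-\theta)d\rfloor$ independent copies of a diffuse vertex $V$, then~(ii) gives
\begin{equation}\label{eq:compete}
\theta\langle U\rangle_I\le\bigl(1-(1-\theta)\langle V\rangle_I\bigr)_++o(1).
\end{equation}

\subsection{An entropy estimate}

Call a random independent set \emph{efficient} if it contains every vertex with probability exactly $cL/d$. For such a set $I$, the density $\langle U\rangle_I$ of any random vertex has mean $c$.

The next lemma is a form of the Gibbs variational inequality. It serves two purposes. It stops an efficient set from concentrating the neighbors of a tuple $B$ on a small event, and with $f=0$ it shows that $B$ must be missed reasonably often.

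\begin{lemma}\label{lem:entropy}
Fix $a>0$. Let $B$ be an admissible tuple with $(a+o(1))d/L$ entries. There is an extension with a diffuse random vertex $U_b$ for each value $b$ of $B$, such that the following holds. Let $I$ be an efficient random independent set, independent of $B$, and put $\rho=\langle U_B\rangle_I$, regarded as a function of $(I,B)$. Then every $f=f(I,B)\in[0,1]$ satisfies
\[
\frac1c\,\E[\rho f]\le\log\Bigl(\E[\1_{\{B\cap I=\varnothing\}}e^f]+\frac1L\Bigr)+a+0.04+o(1).
\]
\end{lemma}

\begin{proof}
Put $\theta=1/(1+ac)$ and $n=\lfloor(1-\theta)d/|B|\rfloor$, where $|B|$ is the number of entries. Then
\[
L/n=a+1/c+o(1),\qquad \theta L/n=1/c+o(1).
\]
Let $Z=(B_1,\dots,B_n)$ consist of independent copies of $B$, and let $A$ be their concatenation. Apply Lemma~\ref{lem:attach} to obtain $U$. Let $U_b$ have the law of $U$ conditioned on $B_J=b$, where $J$ is an independent uniform element of $\{1,\dots,n\}$. This vertex is diffuse.

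Fix a value of $I$, and put
\[
u=\langle U\rangle_I=\E_B\rho,\qquad w=\E_B[\1_{\{B\cap I=\varnothing\}}e^f]+1/L.
\]
Lemma~\ref{lem:attach}(ii) with $\beta=0$ gives $u=O(1)$. The function $g=\sum_{i=1}^n(f(I,B_i)-\log w)$ is at most $n(1+\log L)\le d$. By independence of the $B_i$, it satisfies $\E_Z[\1_{\{A\cap I=\varnothing\}}e^g]\le1$. Also,
\[
\E[\1_{\{U\in I\}}g]=\frac{nL}d\,\E_B[\rho(f-\log w)].
\]
Lemma~\ref{lem:attach}(i) therefore gives
\[
\E_B[\rho f]\le u\log w+(a+1/c)u-u^2/c+o(1).
\]

Let $\bar w=\E_Iw$. If $u>0$, apply $\log x\le x-1$ to $cw/(u\bar w)$ and to $u/c$. This yields
\[
u\log w\le u\log\bar w+cw/\bar w-2u+u^2/c,
\]
which also holds when $u=0$. The terms $u^2/c$ cancel in the last two displays. Averaging over $I$ and using $\E u=c$, we obtain
\[
\E[\rho f]\le c\,(\log\bar w+a+1/c-1)+o(1).\qedhere
\]
\end{proof}

\subsection{The construction}

We build $G$ in four stages.
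\begin{enumerate}
\item Apply Lemma~\ref{lem:attach} to the empty graph with $\theta=1$ and $A$ empty. This gives a diffuse vertex $V$ with $\langle V\rangle_I\le1+o(1)$ for all independent sets $I$. Let $D$ consist of $\lceil(\log3)d/L\rceil$ independent copies of $V$.
\item Apply Lemma~\ref{lem:entropy} to $D$, with $a=\log3$. This gives a diffuse vertex $U_D$ for each value of $D$.
\item For each value of $D$, apply Lemma~\ref{lem:attach} twice. First use $\theta=2/3$ and $\lfloor d/3\rfloor$ independent copies of $U_D$, and call the resulting vertex $S_D$. Then use $\theta=1/3$ and $\lfloor2d/3\rfloor$ independent copies of $S_D$, and call the resulting vertex $T_D$.
\item Let $B$ consist of $D$ followed by $\lceil\log(10/7)\,d/L\rceil$ copies of $T_D$, conditionally independent given $D$. Apply Lemma~\ref{lem:entropy} to $B$, with $a=\log(30/7)$.
\end{enumerate}

We must check that $B$ is admissible. Its entries are diffuse, and $D$ is admissible. Given $D$, the copies of $T_D$ are independent and diffuse. Finally, when the values of $T_D$ are created, their only old neighbors are values of $S_D$. So they have no neighbors among the vertices of stage~(1).

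\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The graph $G$ is triangle-free and $d$-degenerate. Suppose that $\chif(G)\le1.04\,d/L=d/(cL)$. Take a random independent set witnessing this, and discard each vertex with a suitable probability. This gives an efficient set $I$, which we take to be independent of $B$.

On the probability space of $(I,D)$, define
\[
\rho=\langle U_D\rangle_I,\qquad \sigma=\langle S_D\rangle_I,\qquad \tau=\langle T_D\rangle_I .
\]
Each has mean $c$. Let $\mathcal E$ be the event $D\cap I=\varnothing$, and put $q=\Pp(\mathcal E)$. Since $3^{-x}\le1-2x/3$ on $[0,1]$, stage~(1) gives
\begin{equation}\label{eq:q}
q\le\E\,3^{-\langle V\rangle_I}\le1-\frac{2c}3+o(1)=\frac{14}{39}+o(1).
\end{equation}

We first show that most of the mean of $\rho$ comes from $\mathcal E$ and survives truncation at $3$. Put $\mathcal H=\mathcal E\cap\{\rho>3\}$ and $w=q+\Pp(\mathcal H)+1/L$. Use the inequality from stage~(2) with $f=(\log2)\1_{\mathcal E^c\cup\mathcal H}$. It gives
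\[
\begin{aligned}
c-\E[\1_{\mathcal E}\min\{\rho,3\}]&=\E[\rho\1_{\mathcal E^c\cup\mathcal H}]-3\Pp(\mathcal H)\\
&\le\frac c{\log2}\bigl(\log(3w)+0.04\bigr)-3w+3q+o(1).
\end{aligned}
\]
As a function of $w>0$, the right side is largest when $3w=c/\log2$. Moreover,
\[
\frac c{\log2}\Bigl(\log\frac c{\log2}-0.96\Bigr)<-0.877,\qquad 3\cdot\frac{14}{39}<1.077.
\]
Hence
\begin{equation}\label{eq:rho}
\E[\1_{\mathcal E}\min\{\rho,3\}]\ge c-0.2-o(1).
\end{equation}

Next we transfer this bound to $\tau$. By~\eqref{eq:compete} and stage~(3), we have, pointwise,
\[
2\sigma\le3-\min\{\rho,3\}+o(1),\qquad \tau+2\sigma\le3+o(1).
\]
Use the first inequality on $\mathcal E$ and the second on its complement. Together with~\eqref{eq:rho}, they give
\[
\begin{aligned}
\E[\1_{\mathcal E}\tau]&=3c-\E[\1_{\mathcal E^c}(\tau+2\sigma)]-\E[\1_{\mathcal E}\,2\sigma]\\
&\ge3c-3+\E[\1_{\mathcal E}\min\{\rho,3\}]-o(1)\\
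&\ge4c-3.2-o(1)>0.646 .
\end{aligned}
\]

Given $(I,D)$, the copies of $T_D$ in $B$ all miss $I$ with probability at most $0.7^{\tau}$. By convexity, $0.7^x\le1-0.219x$ on $[0,3]$. Since $\tau\le3+o(1)$, it follows from~\eqref{eq:q} that
\[
\Pp(B\cap I=\varnothing)\le\E[\1_{\mathcal E}\,0.7^\tau]\le\frac{14}{39}-0.219\cdot0.646+o(1)<0.218 .
\]
On the other hand, the inequality from stage~(4) with $f=0$ gives
\[
\Pp(B\cap I=\varnothing)\ge\frac7{30}\,e^{-0.04}-o(1)>0.224 .
\]
For large $d$, this is a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} enlarges the class of graphs in Theorem~\ref{thm:KLW}, but does not sharpen its explicit second-order term. We have also not improved the upper bound $2.85$ for triangle-free graphs. In view of Theorem~\ref{thm:counter}, the optimal constant for that problem lies between $1.04$ and $2.85$.

\begin{question}
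What is the least $C$ such that all triangle-free $d$-degenerate graphs satisfy $\chif(G)\le(C+o(1))d/\log d$?
\end{question}

Our two proofs turn on the same configuration. The procedure of Section~\ref{sec:sampler} requires that two adjacent vertices rarely both have much of their neighborhood weight inside one set $N_R(x)$. In Section~\ref{sec:counter}, the values of $S_D$ are designed to do exactly this for every $x\in D$. Corollary~\ref{cor:dich} does not cover forbidden graphs that need two or more edge deletions to become bipartite.

\begin{question}
For which triangle-free graphs $F$ do all $F$-free $d$-degenerate graphs satisfy $\chif(G)\le(1+o(1))d/\log d$?
\end{question}

\end{document}
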